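\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\widehat{\mathbb E}}
\newcommand{\cE}{\widehat{\mathcal E}}
\newcommand{\V}{\mathbb V}
\newcommand{\Hs}{\mathscr H}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the strong law of large numbers for extended
negatively dependent random variables under sub-linear expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang proved a Kolmogorov type strong law of large numbers for extended
negatively dependent random variables under a sub-linear expectation, together
with a converse for extended independent ones. We give a short self-contained
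proof of the whole theorem. The exponential inequalities of the original proof
are replaced by one telescoping identity, which says that sampling with
replacement from a finite set must produce a repetition. It gives a Chebyshev
type inequality in which truncation causes no error. The converse is reduced
to a second moment computation. We also give a short proof of Zhang's law of
the iterated logarithm.
\end{abstract}

\section{Introduction}

A sub-linear expectation $\E$ models an experiment whose law is uncertain, the
basic example being a supremum of ordinary expectations. In this setting the
averages $S_n/n$ of an identically distributed sequence $\{X_n;n\ge1\}$ need
not converge. The strong law of large numbers asserts instead that their limit
points lie between the lower mean $-\E[-X_1]$ and the upper mean $\E[X_1]$. For
sequences that are independent in the sense of Peng (2008), Zhang (2016a)
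identified the relevant moment condition as
\begin{equation}\label{eq:choquet}
C_\V(|X_1|)=\int_0^\infty \V(|X_1|\ge u)\,du<\infty,
\end{equation}
where $\V$ is the capacity generated by $\E$; see also Zhang (2021).

Zhang (2016b) found that much less than Peng's independence is needed. For the
upper bound on $S_n/n$ it is enough to have a constant $K$ such that
\begin{equation}\label{eq:end}
\E\Big[\prod_{i=1}^n g_i(X_i)\Big]\le K\prod_{i=1}^n\E[g_i(X_i)],
\qquad n\ge1,
\end{equation}
for non-negative non-decreasing test functions $g_i$. This is upper extended
negative dependence. On a probability space the notion goes back to Liu (2009),
and the strong law to Chen, Chen and Ng (2010). For the necessity of
\eqref{eq:choquet}, Zhang assumes equality in \eqref{eq:end}, with $K=1$, for
all non-negative test functions, a condition adapted from Chen, Wu and Li
(2013). These two statements form the main theorem of Zhang (2016b,
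Theorem~4.2), restated below as Theorem~\ref{th:slln}. Our purpose is to give a
simpler proof of it under the same hypotheses.

The obstacle in the direct part is the constant $K$. Etemadi's (1981) proof of
the classical law rests on Chebyshev's inequality, obtained by expanding a
square. This cannot work here, because products of two factors carry too little
information. Indeed, if every $X_k$ equals the outcome of a single toss of a
fair coin, then \eqref{eq:end} holds with $K=2$ for any two factors, and the
strong law fails. Zhang (2016b) brings in the longer products through the
moment generating function. He proves an inequality of the type of Fuk and
Nagaev (1971), deduces a Chebyshev type bound with constant $1+Ke$, and applies
it twice within a decomposition of $S_n/n$ into five terms. The closest later
arguments known to us take a moment inequality as their input. Dzung and
Th\`anh (2021), working on a probability space, quote a variance bound for
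extended negatively dependent sums. Kozlov (2026), working under Peng's
independence, combines Etemadi's method with the Rosenthal inequality of Zhang
(2016a).

Our proof needs no exponential inequality and no moment inequality for sums.
Let $y_1,\dots,y_n\ge0$ have sum $s>0$, and draw indices independently with
probabilities $y_k/s$. Some index must eventually be repeated. Splitting
according to the time of the first repetition gives
\begin{equation}\label{eq:birthday}
1=\sum_{r=1}^n\frac{r}{s^{r+1}}
\sum_{i_1,\dots,i_r\ \mathrm{distinct}} y_{i_1}^2\,y_{i_2}\cdots y_{i_r}.
\end{equation}
Each monomial is a product to which \eqref{eq:end} applies, and each contains
exactly one square. Summing the derivative of a geometric series then gives a
Chebyshev type inequality with constant $K$. Moreover, the summands can be
capped at the threshold of this inequality without changing the event, so there
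are no truncation errors to control. All that remains of Etemadi's method is a
geometric subsequence and one interchange of a sum with an integral.

For the converse, Zhang (2016b) combines his tail inequality with upper and
lower estimates of exponential moments and passes to three successive limits.
We keep his idea of reading the product rule as a lower bound, but use only its
first order term. This shows that $\E$ is additive on the sums in question, and
the second moment argument of Chung and Erd\H{o}s (1952) finishes the proof.

The identity \eqref{eq:birthday} is not new: its terms are the law of the first
repeat time in the birthday problem with unequal probabilities, studied by
Camarri and Pitman (2000). Bounding tails by sums of products of distinct
variables is an idea of Schmidt, Siegel and Srinivasan (1995), and Panconesi
and Srinivasan (1997) obtained Chernoff bounds under a condition like
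\eqref{eq:end}. We have not seen \eqref{eq:birthday} used to prove a Chebyshev
type inequality.

Section~\ref{sec:basic} fixes the notation, Section~\ref{sec:ineq} proves the
inequality, and Section~\ref{sec:lln} proves the strong law and its converse.
Section~\ref{sec:lil}, which is not needed for these, gives a short proof of
the law of the iterated logarithm of Zhang (2016b). No result from the cited
papers is used in the proofs.

\section{Basic settings}\label{sec:basic}

The framework is that of Peng (2008) and Zhang (2016b). Let $\Hs$ be a linear
space of measurable real functions on $(\Omega,\mathcal F)$. We assume that
$\varphi(X_1,\dots,X_n)\in\Hs$ whenever $X_1,\dots,X_n\in\Hs$ and $\varphi$ is
locally Lipschitz, with a Lipschitz constant of polynomial growth. A
\emph{sub-linear expectation} is a map $\E:\Hs\to[-\infty,\infty]$ that is
monotone and positively homogeneous, preserves constants, and satisfies
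$\E[X+Y]\le\E[X]+\E[Y]$ whenever the right side is defined. Put
$\cE[X]=-\E[-X]$. For $A\in\mathcal F$ and $0\le Z\in\Hs$, put
\[
\V(A)=\inf\{\E[\xi]: I_A\le\xi\in\Hs\},\qquad
C_\V(Z)=\int_0^\infty\V(Z\ge u)\,du .
\]

Let $Z,Z'\in\Hs$ be bounded and $c_i>0$. Replacing each indicator by a majorant
in $\Hs$ and taking infima, we see that
\begin{equation}\label{eq:ind}
Z\le Z'+\sum_{i=1}^N c_iI_{A_i}
\quad\Longrightarrow\quad
\E[Z]\le\E[Z']+\sum_{i=1}^N c_i\V(A_i).
\end{equation}
If also $Z\ge0$, then $Z\le\delta+\delta\sum_{i\ge1}I\{Z\ge i\delta\}$ for each
$\delta>0$, and the sum has finitely many non-zero terms. Hence
$\E[Z]\le\delta+C_\V(Z)$, and so
\begin{equation}\label{eq:EleC}
\E[Z]\le C_\V(Z)\qquad\text{for bounded }Z\ge0 .
\end{equation}

We call $\V$ \emph{continuous} if $\V(A_n)\to\V(A)$ whenever $A_n\uparrow A$ or
$A_n\downarrow A$. The outer capacity
\[
\V^*(A)=\inf\Big\{\sum_{n}\V(A_n): A\subset\bigcup_{n}A_n\Big\}
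\]
is countably sub-additive, as is any outer measure, and $\V^*\le\V$. A
statement holds \emph{quasi-surely} (q.s.) if it fails only on a $\V^*$-null
set. Since every tail of $\{A_n\}$ covers $\{A_n\text{ i.o.}\}$, we have the
Borel--Cantelli lemma: if $\sum_n\V(A_n)<\infty$, then q.s.\ only finitely many
$A_n$ occur.

\begin{definition}\label{def:dep}
By a test function we mean a bounded Lipschitz function on $\mathbb R$. A
sequence $\{X_n;n\ge1\}$ in $\Hs$ is
\begin{enumerate}
\item[(i)] \emph{identically distributed} if $\E[g(X_n)]=\E[g(X_1)]$ for all
$n$ and all test functions $g$;
\item[(ii)] \emph{upper} (\emph{lower}) \emph{extended negatively dependent},
with constant $K\ge1$, if \eqref{eq:end} holds for all non-negative
non-decreasing (non-increasing) test functions $g_i$, and \emph{extended
negatively dependent} if it is both;
\item[(iii)] \emph{extended independent} if
$\E[\prod_{i=1}^ng_i(X_i)]=\prod_{i=1}^n\E[g_i(X_i)]$ for all $n$ and all
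non-negative test functions $g_i$.
\end{enumerate}
\end{definition}

Zhang (2016b) also admits unbounded test functions in (i) and (iii), so his
hypotheses imply ours. Taking some $g_i$ equal to $1$ shows that (ii) and (iii)
pass to subfamilies. Property (iii) is preserved when Lipschitz functions are
applied to the $X_n$, and (ii) is preserved when these functions are
non-decreasing. If $\{X_n\}$ is lower extended negatively dependent, then
$\{-X_n\}$ is upper extended negatively dependent. Throughout,
$S_n=X_1+\dots+X_n$.

\section{A Chebyshev type inequality}\label{sec:ineq}

\begin{theorem}\label{th:cheb}
Let $X_1,\dots,X_n$ be non-negative and upper extended negatively dependent
with constant $K$. If $x>0$ and $\sum_{k=1}^n\E[X_k\wedge x]\le m<x$, then
\begin{equation}\label{eq:cheb}
\V(S_n\ge x)\le\frac{K}{(x-m)^2}\sum_{k=1}^n\E\big[(X_k\wedge x)^2\big].
\end{equation}
\end{theorem}

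\begin{proof}
Put $Y_k=X_k\wedge x$, $T=\sum_kY_k$ and $B=\sum_k\E[Y_k^2]$. Let
\[
P_r=\sum Y_{i_1}Y_{i_2}\cdots Y_{i_r},\qquad
Q_r=\sum Y_{i_1}^2Y_{i_2}\cdots Y_{i_r},
\]
both sums being over ordered $r$-tuples of distinct indices in $\{1,\dots,n\}$.
When $P_r$ is multiplied by $T$, the extra index is either new or equal to one
of the $r$ old ones. Thus $TP_r=P_{r+1}+rQ_r$. Since $P_1=T$ and $P_{n+1}=0$,
on $\{T>0\}$ we obtain \eqref{eq:birthday}:
\[
\sum_{r=1}^n\frac{rQ_r}{T^{r+1}}
=\sum_{r=1}^n\Big(\frac{P_r}{T^r}-\frac{P_{r+1}}{T^{r+1}}\Big)=1 .
\]
If $S_n\ge x$, then $T\ge x$, because either some $Y_k$ equals $x$ or $T=S_n$.
Therefore
\[
I\{S_n\ge x\}\le\sum_{r=1}^n\frac{rQ_r}{x^{r+1}} .
\]
Apply \eqref{eq:end} to each monomial of $Q_r$, and then drop the requirement
that the indices be distinct. This gives $\E[Q_r]\le KBm^{r-1}$, whence
\[
\V(S_n\ge x)\le KB\sum_{r=1}^\infty\frac{r\,m^{r-1}}{x^{r+1}}
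=\frac{KB}{(x-m)^2}.\qedhere
\]
\end{proof}

\section{The law of large numbers}\label{sec:lln}

The following is Theorem~4.2 of Zhang (2016b).

\begin{theorem}\label{th:slln}
Let $\{X_n;n\ge1\}$ be identically distributed in $(\Omega,\Hs,\E)$.
\begin{enumerate}
\item[\rm(a)] Assume that $C_\V(|X_1|)<\infty$ and that
$\E[(|X_1|-c)^+]\to0$ as $c\to\infty$. If the sequence is upper extended
negatively dependent, then
\begin{equation}\label{eq:upper}
\V^*\Big(\limsup_{n\to\infty}\frac{S_n}{n}>\E[X_1]\Big)=0 .
\end{equation}
If it is extended negatively dependent, then
\begin{equation}\label{eq:both}
\V^*\Big(\liminf_{n\to\infty}\frac{S_n}{n}<\cE[X_1]\ \text{ or }\
\limsup_{n\to\infty}\frac{S_n}{n}>\E[X_1]\Big)=0 .
\end{equation}
\item[\rm(b)] If $\V$ is countably sub-additive, then $\V^*=\V$, so that
{\rm(a)} holds for $\V$.
\item[\rm(c)] If $\V$ is continuous, the sequence is extended independent, and
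\[
\V\Big(\limsup_{n\to\infty}\frac{|S_n|}{n}=\infty\Big)<1,
\]
then $C_\V(|X_1|)<\infty$.
\end{enumerate}
\end{theorem}

Part (c) uses a version of the Chung--Erd\H{o}s inequality.

\begin{lemma}\label{lem:ce}
Let $\xi_1,\dots,\xi_n$ be extended independent with values in $[0,1]$. Put
$\eta=\sum_k\xi_k$ and $a=\sum_k\E[\xi_k]$. Then $\V(\eta>0)\ge a/(1+a)$.
\end{lemma}

\begin{proof}
For $0<t\le1$,
\[
1+ta\le\prod_k\big(1+t\E[\xi_k]\big)=\E\Big[\prod_k(1+t\xi_k)\Big]
\le1+t\E[\eta]+2^nt^2 .
\]
Letting $t\downarrow0$ gives $\E[\eta]\ge a$. Put $b=1+a$. Expanding the square
gives $\E[\eta^2]\le a+a^2=ab$. Since $2b\eta\le\eta^2+b^2I\{\eta>0\}$, it
follows from \eqref{eq:ind} that $2ab\le ab+b^2\V(\eta>0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:slln}]
(a) The hypotheses give $\E[|X_1|]<\infty$. Suppose first that all $X_k\ge0$,
and put $\mu=\E[X_1]$. Fix $\lambda>\mu$ and $\theta>1$, and let
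$n_j=\lfloor\theta^j\rfloor$ and $x_j=\lambda\theta^j$. By
Theorem~\ref{th:cheb} with $m=\mu\theta^j$, and then by \eqref{eq:EleC},
\[
\V(S_{n_j}\ge x_j)
\le\frac{K\,\E[(X_1\wedge x_j)^2]}{(\lambda-\mu)^2\,\theta^j}
\le\frac{K\lambda}{(\lambda-\mu)^2}\cdot\frac1{x_j}
\int_0^{x_j}2u\,\V(X_1\ge u)\,du .
\]
For each $u>0$ we have $\sum_{j:\,x_j\ge u}u/x_j\le\theta/(\theta-1)$. Hence
\[
\sum_{j=1}^\infty\V(S_{n_j}\ge x_j)
\le\frac{2K\lambda\theta}{(\lambda-\mu)^2(\theta-1)}\,C_\V(X_1)<\infty .
\]
So q.s., for all large $j$ and all $\theta^{j-1}<n\le\theta^j$,
\[
S_n\le S_{n_j}<\lambda\theta^j<\lambda\theta n .
\]
Letting $\lambda\downarrow\mu$ and $\theta\downarrow1$ along sequences proves
\eqref{eq:upper} in this case.

In general, apply this case to the variables $(X_k+c)^+$ with $c>0$. Since
\[
X_k\le(X_k+c)^+-c\le X_k+(|X_k|-c)^+,
\]
we get
\[
\limsup_{n\to\infty}\frac{S_n}{n}\le\E[(X_1+c)^+]-c
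\le\E[X_1]+\E[(|X_1|-c)^+]\quad\text{q.s.}
\]
Letting $c\to\infty$ through the integers gives \eqref{eq:upper}. Applying
\eqref{eq:upper} to $\{-X_n\}$ as well gives \eqref{eq:both}.

(b) If $A\subset\bigcup_nA_n$, then $\V(A)\le\sum_n\V(A_n)$. Thus
$\V\le\V^*\le\V$.

(c) Suppose that $C_\V(|X_1|)=\infty$. Fix an integer $m\ge1$ and put
$\xi_k=\big(|X_k|/(mk)-1\big)^+\wedge1$. These variables are extended
independent. By identical distribution,
\[
\sum_{k\ge m}\E[\xi_k]\ge\sum_{k\ge m}\V(|X_1|\ge2mk)
\ge\frac1{2m}\int_{2m^2}^\infty\V(|X_1|\ge u)\,du=\infty .
\]
Applying Lemma~\ref{lem:ce} to $\xi_m,\dots,\xi_n$ and letting $n\to\infty$, we
see that
\[
A_m=\{|X_k|>mk\text{ for some }k\ge m\}
\]
has $\V(A_m)=1$. The sets $A_m$ decrease, so $\V(\bigcap_mA_m)=1$ by
continuity. On this intersection $|X_k|/k$ is unbounded, and so is $|S_k|/k$,
because $|X_k|\le|S_k|+|S_{k-1}|$. This contradicts the hypothesis.
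\end{proof}

\begin{remark}
The proof of (a) allows the constant in \eqref{eq:end} to grow with the number
of factors. Suppose that \eqref{eq:end} holds with $K_r$ in place of $K$
whenever at most $r$ of the $g_i$ differ from $1$, and that $K_r^{1/r}\to1$.
Then \eqref{eq:cheb} holds with $x^{-2}\sum_{r\ge1}rK_r(m/x)^{r-1}$ in place of
$K/(x-m)^2$. We use it only with the fixed ratio $m/x=\mu/\lambda<1$, so (a)
remains true.
\end{remark}

\section{The law of the iterated logarithm}\label{sec:lil}

Put $\overline\sigma_1^2=\E[(X_1-\cE[X_1])^2]$,
$\overline\sigma_2^2=\E[(X_1-\E[X_1])^2]$ and $a_n=\sqrt{2n\log\log n}$ for
$n\ge3$. The next result is Theorem~5.1 of Zhang (2016b). We keep his
truncation level and his use of an exponential moment. His Rosenthal type
inequality and his maximal inequality, the latter modelled on M\'oricz (1982),
are replaced by a union bound over three families of intervals. This is a
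finite form of the classical chaining argument.

\begin{theorem}
Let $\{X_n;n\ge1\}$ be identically distributed, with
$\E[|X_1|^{2+\gamma}]<\infty$ for some $\gamma>0$. If the sequence is upper
extended negatively dependent, then
\[
\limsup_{n\to\infty}\frac{S_n-n\E[X_1]}{a_n}\le\overline\sigma_2
\quad\text{q.s.}
\]
If it is extended negatively dependent, then also
\[
\liminf_{n\to\infty}\frac{S_n-n\cE[X_1]}{a_n}\ge-\overline\sigma_1
\quad\text{q.s.}
\]
\end{theorem}

\begin{proof}
The second assertion is the first one for $\{-X_n\}$. For the first we may
assume that $\E[X_1]=0$. Fix $\sigma>\overline\sigma_2$, $\theta>1$ and
$1/(2+\gamma)<\beta<1/2$. Put $Y_k=X_k\wedge k^\beta$ and
$T(J)=\sum_{k\in J}Y_k$. The bounds
\[
\V(X_k\ne Y_k)\le\E\big[(|X_k|/k^\beta)^{2+\gamma}\wedge1\big]
\le k^{-\beta(2+\gamma)}\,\E[|X_1|^{2+\gamma}]
\]
are summable, so it suffices to estimate $T((0,n])$ in place of $S_n$.

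For $t>0$ and $k\le\theta^j$, the inequality $e^v\le1+v+\frac12v^2e^{v^+}$
gives
\[
\E[e^{tY_k}]=\E\big[e^{t(X_1\wedge k^\beta)}\big]
\le1+\tfrac12t^2\,\overline\sigma_2^2\exp(t\theta^{j\beta}).
\]
Let $L,u>0$ satisfy $u/L\le j^3\theta^{-j}$, and take
$t=\sigma^{-1}\sqrt{2u/L}$. Then $t\theta^{j\beta}\to0$ as $j\to\infty$,
uniformly in such $L$ and $u$. Thus $\E[e^{tY_k}]\le e^{t^2\sigma^2/2}$ once
$j$ is large. By \eqref{eq:end}, every set $J$ of at most $L$ integers in
$(0,\theta^j]$ then satisfies
\begin{equation}\label{eq:gauss}
\V\big(T(J)\ge\sigma\sqrt{2Lu}\big)
\le K\exp\big(-t\sigma\sqrt{2Lu}+\tfrac12Lt^2\sigma^2\big)=Ke^{-u}.
\end{equation}

Put $n_j=\lfloor\theta^j\rfloor$ and $h_j=\lceil\theta^j/j\rceil$. For large
$j$, \eqref{eq:gauss} applies to the following intervals of integers contained
in $(0,n_j]$:
\begin{enumerate}
\item[(i)] the interval $(0,n_{j-1}]$, with $L=\theta^j$ and $u=\theta\log j$;
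\item[(ii)] those of the form $(n_{j-1},n_{j-1}+ih_j]$ with an integer
$0\le i\le j$, with $L=(\theta-1)\theta^j$ and $u=3\log j$;
\item[(iii)] all those with fewer than $h_j$ elements, with $L=\theta^j/j$ and
$u=3j\log\theta$.
\end{enumerate}
There are at most $\theta^{2j}$ non-empty intervals in (iii). The bounds in
\eqref{eq:gauss} therefore add up to at most
$K\big(j^{-\theta}+(j+1)j^{-3}+\theta^{-j}\big)$, which is summable in $j$. So
q.s., for all large $j$, none of these events occurs.

If $n_{j-1}<n\le n_j$, then $(0,n]$ is the disjoint union of three intervals,
possibly empty, one from each family. Hence q.s., for all large $j$ and all
such $n$,
\[
T((0,n])\le\sigma\sqrt{2\theta^j\log j}\,
\Big(\sqrt\theta+\sqrt{3(\theta-1)}+\sqrt{3\log\theta/\log j}\Big).
\]
Since $a_n\ge(1+o(1))\sqrt{2\theta^{j-1}\log j}$, it follows that
\[
\limsup_{n\to\infty}\frac{S_n}{a_n}
\le\sigma\big(\theta+\sqrt{3\theta(\theta-1)}\big)\quad\text{q.s.}
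\]
Let $\theta\downarrow1$ and $\sigma\downarrow\overline\sigma_2$ along
sequences.
\end{proof}

\end{document}
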